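\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Gsol}{\mathbf{G}_{\mathrm{sol}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Undecidable joins with groups]{Undecidable joins of finite groups with semigroups whose subgroups are solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm can tell whether a finite semigroup divides the direct product of a finite group and a finite semigroup with solvable subgroups. More generally, the join of a pseudovariety $\bV$ with the pseudovariety of all finite groups is undecidable whenever $\bV$ omits some finite group and contains both the locally testable semigroups and the completely simple semigroups over $p$-groups, for some prime $p$. We also find undecidable joins inside the pseudovariety generated by the power semigroups of finite groups.
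\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The facts about finite semigroups and regular languages that we use without comment can be found in \cite{Al,RS}. The symbol $:=$ introduces a definition.

A semigroup $S$ \emph{divides} a semigroup $T$ if $S$ is a homomorphic image of a subsemigroup of $T$. A \emph{pseudovariety} is a class of finite semigroups closed under divisors and finite direct products. It is \emph{decidable} if some algorithm recognizes its members from their multiplication tables. The \emph{join} $\bV\vee\mathbf{W}$ of two pseudovarieties consists of the divisors of the products $T\times U$ with $T\in\bV$ and $U\in\mathbf{W}$. We write $\bG$, $\Gsol$, and $\bG_p$ for the pseudovarieties of all finite groups, finite solvable groups, and finite $p$-groups. For a pseudovariety of groups $\bK$, the finite semigroups whose subgroups lie in $\bK$ form a pseudovariety $\overline{\bK}$.

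A \emph{block-group} is a semigroup in which distinct idempotents never generate the same left ideal or the same right ideal. The finite block-groups are exactly the divisors of power semigroups of finite groups; see \cite{Pin}. Gusev and Volkov \cite{GV} constructed identities for finite block-groups with solvable subgroups. They deduced that the power semiring of a finite non-abelian solvable group has no finite identity basis. Their argument depends on how the subgroups of a semigroup interact with its ideal structure, and the solvability of these subgroups is essential to it. We ask what remains of the structure theory when arbitrary finite groups are admitted in the mildest possible way, as direct factors. It turns out that the resulting class cannot be described effectively, by identities or by any other means.

\begin{theorem}
\label{thm:sol}
No algorithm decides whether a given finite semigroup divides the direct product of a finite group and a finite semigroup with solvable subgroups. In other words, the pseudovariety $\overline{\Gsol}\vee\bG$ is undecidable.
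\end{theorem}

Albert, Baldinger, and Rhodes \cite{ABR} discovered that a join of decidable pseudovarieties may be undecidable, and Auinger and Steinberg \cite{AS} gave further examples. As far as we know, in every earlier example one of the two factors was constructed for the purpose. For classical factors the results were positive. The joins of $\bG$ with the pseudovarieties of $\mathcal{J}$-trivial and of $\mathcal{R}$-trivial semigroups are decidable \cite{AAZ,St,ACZ}. Steinberg \cite{St} also proved that $\bV\vee\mathbf{W}$ is decidable if the pointlike sets of $\bV$ are computable and $\mathbf{W}$ is locally finite with computable free objects. Both factors in Theorem~\ref{thm:sol} are classical, and both have computable pointlike sets, by theorems of van Gool and Steinberg \cite{GS} and of Ash \cite{Ash}. Thus even this strong property of both factors does not make their join decidable.

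Theorem~\ref{thm:sol} is a special case of the next result. Recall that a finite semigroup $S$ is \emph{locally testable} if $eSe$ is a semilattice for each idempotent $e\in S$.

\begin{theorem}
\label{thm:main}
Let $p$ be a prime. Let $\bV$ be a pseudovariety that contains all locally testable semigroups and all finite completely simple semigroups whose subgroups are $p$-groups. If $\bV$ does not contain $\bG$, then $\bV\vee\bG$ is undecidable.
\end{theorem}

In particular, $\overline{\bK}\vee\bG$ is undecidable whenever $\bG_p\subseteq\bK\ne\bG$ for some $p$. This covers $p$-groups, nilpotent groups, groups of odd order, and every extension-closed $\bK$ other than $\bG$ and the trivial pseudovariety.

The same phenomenon occurs among the divisors of power semigroups of groups.

\begin{theorem}
\label{thm:bg}
Let $p$ be a prime. Let $\bV$ be a pseudovariety that contains all finite block-groups whose subgroups are $p$-groups, and suppose that every group in $\bV$ is nilpotent. Then no algorithm decides whether a given finite block-group lies in $\bV\vee\bG$.
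\end{theorem}

In the proofs we consider words made of two halves, which spell elements of two subgroups $H_1$ and $H_2$ of a free group. A finite group sees only the product of these elements. A semigroup from $\bV$ sees them separately, but only through quotients of $H_1$ and $H_2$ that lie in $\bV$. An element of $H_1\cap H_2$ that vanishes in both quotients can therefore be moved from one half to the other unnoticed. We choose $H_1$ and $H_2$ so that the two quotients imitate the projections of Mihailova's subgroup \cite{Mi} of a direct product of free groups. Subgroups of free groups were also the source of undecidability in \cite{AS}, and word problems for finite groups were reduced to questions about finite semigroups in \cite{HKMST}.

Here is the layout of the paper. In Sect.~\ref{sec:prelim} we recall labelled graphs and prepare an undecidable problem about finite $p$-groups. The subgroups $H_1$ and $H_2$ are built in Sect.~\ref{sec:pairs}. In Sect.~\ref{sec:proofs} we turn them into a finite semigroup and prove Theorems~\ref{thm:sol} and~\ref{thm:main}. Sect.~\ref{sec:bg} adapts the construction to block-groups.

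\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be a finite alphabet and $F(\Sigma)$ the free group on it. A \emph{$\Sigma$-graph} is a finite connected directed graph with a base vertex, whose edges are labelled by letters of $\Sigma$. A path may run along an edge against its direction, and then it reads the inverse of the label. A path that never does so is \emph{directed}. The graph is \emph{folded} if no two edges with the same label share their initial vertex or their terminal vertex.

We need three standard facts; see \cite{Sta,KM}. Let $\cA$ and $\cB$ be folded $\Sigma$-graphs.
\begin{itemize}
\item The labels of closed paths at the base vertex of $\cA$ form a finitely generated subgroup $H(\cA)$ of $F(\Sigma)$. Taking labels identifies the fundamental group of $\cA$ with $H(\cA)$. If $\cA$ is strongly connected, then $H(\cA)$ is generated by labels of directed closed paths.
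\item The \emph{product} of $\cA$ and $\cB$ has an edge $(a,b)\to(a',b')$ labelled $x$ whenever $a\to a'$ and $b\to b'$ are edges labelled $x$. The labels of its closed paths at the pair of base vertices form the group $H(\cA)\cap H(\cB)$.
\item If the edges of $\cA$ are given \emph{weights} in a group $K$, then multiplying weights along paths defines a homomorphism $H(\cA)\to K$. Every homomorphism $H(\cA)\to K$ arises in this way.
\end{itemize}

We also use the two-factor case of the Ribes--Zalesskii theorem.

\begin{theorem}[\cite{RZ}]
\label{thm:rz}
Let $U$ and $U'$ be finitely generated subgroups of a free group $F$, and let $a\in F\setminus U'U$. Then $\gamma(a)\notin\gamma(U'U)$ for some homomorphism $\gamma$ of $F$ to a finite group.
\end{theorem}

The next statement is of the kind proved by Gurevich \cite{Gu} for finite semigroups, by Slobodskoi \cite{Sl} for finite groups, and by Kharlampovich \cite{Kh} for finite nilpotent groups. We need a fixed prime and recursive inseparability, so we include a proof. It rests on a theorem of Krsti\'c and McCool \cite[Theorem~3]{KrM}: if $R$ is a finitely presented ring and $k\ge4$, then the Steinberg group $\mathrm{St}_k(R)$ is finitely presented.

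\begin{proposition}
\label{prop:words}
For each prime $p$ there are recursively inseparable sets $N_0,N_1\subseteq\mathbb{N}$, a finite set $X$, words $r_1,\dots,r_m\in F(X)$, and a computable sequence of words $w_n\in F(X)$ with the following properties.
\begin{itemize}
\item[(i)] If $n\in N_0$, then $w_n$ lies in the normal closure of $r_1,\dots,r_m$.
\item[(ii)] If $n\in N_1$, then some homomorphism of $F(X)$ to a finite $p$-group kills $r_1,\dots,r_m$ and sends $w_n$ to a central element of order $p$.
\item[(iii)] All the words $r_i$ and $w_n$ are non-empty and cyclically reduced.
\end{itemize}
\end{proposition}

\begin{proof}
Take a deterministic one-tape Turing machine with two halting states $q_0$ and $q_1$ such that the sets $N_i$ of inputs on which it stops in the state $q_i$ are recursively inseparable. Following Post \cite{Po}, write configurations as words $huqvh$, where $q$ is a state, $u$ and $v$ are words in tape symbols, and $h$ is an end marker. Let $u_n$ be the initial configuration for the input $n$, and let $\square$ be the blank symbol. A move to the right becomes a rule $qs\to s'q'$. A move to the left becomes the rules $hqs\to hq'\square s'$ and $tqs\to q'ts'$, for all tape symbols $t$. We add the rule $qh\to q\square h$ for each non-halting state $q$. No rule shortens a word, at most one rule applies to a configuration, and applying a rule in either direction to a configuration gives a configuration.

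Let $R$ be the $\mathbb{F}_p$-algebra generated by all these letters, subject to $q_0=0$ and to $l=r$ for each rule $l\to r$. It is a finitely presented ring. Let $J$ be the ideal generated by the letters, so that $R/J\cong\mathbb{F}_p$. If $n\in N_0$, then $u_n=0$ in $R$.

Let $n\in N_1$, and let $u$ be the last configuration of the computation that starts at $u_n$. Consider the set $C$ of all configurations whose computation ends at $u$. It is closed under the rules in both directions. Its words have length at most $|u|$ and do not contain $q_0$. Hence the linear functional on the free algebra that equals $1$ on the words of $C$ and $0$ on all other words factors through $R/J^{|u|+1}$. Therefore $u_n\notin J^{|u|+1}$.

Let $x_{ij}(r)$ be the standard generators of $\mathrm{St}_5(R)$, and let $E$ be the kernel of the natural map $\mathrm{St}_5(R)\to\mathrm{GL}_5(R/J)$. It has finite index, so it has a finite presentation $\langle X\mid r_1,\dots,r_m\rangle$. The element $x_{12}(u_n)$ lies in $E$. The relations $x_{ij}(ab)=[x_{ik}(a),x_{kj}(b)]$ and Reidemeister--Schreier rewriting let us compute a word $w_n\in F(X)$ representing it. Now (i) is clear.

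If $n\in N_1$, then the image of $E$ in $\mathrm{GL}_5(R/J^{|u|+1})$ consists of matrices congruent to the identity modulo $J$. So it is a finite $p$-group, and $w_n$ is non-trivial in it. Factor out a normal subgroup that is maximal among those not containing the image of $w_n$. In the quotient, $w_n$ lies in every non-trivial normal subgroup, and in particular in a central subgroup of order $p$. This proves (ii).

To get (iii), add a new generator $x$ and the relator $x$, and replace $w_n$ by $w_nx$. Then cyclically reduce all the words and discard empty relators.
\end{proof}

From now on we fix a prime $p$ and the objects given by Proposition~\ref{prop:words}.

\section{Pairs of subgroups of a free group}
\label{sec:pairs}

By a \emph{triple} $(\cA,\cB,\theta)$ we mean two strongly connected folded $\Sigma$-graphs together with a homomorphism $\theta$ from $H(\cA)$ to a finite group, specified by weights. We always put $H_1:=H(\cA)$ and $H_2:=H(\cB)$. A pseudovariety of groups $\bK$ \emph{controls} the triple if there are homomorphisms $\lambda_i\colon H_i\to K_i\in\bK$, $i=1,2$, such that
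\begin{equation}
\label{eq:control}
\ker\lambda_1\cap\ker\lambda_2\subseteq\ker\theta .
\end{equation}
The intersection is taken in $F(\Sigma)$. Our goal in this section is to encode Proposition~\ref{prop:words} in the question of control. We do this first with undirected graphs and then pass to folded ones.

A \emph{coloured graph} is a finite connected simple undirected graph with a base vertex, whose edges are coloured so that the edges at each vertex have distinct colours. We name the two ends of each edge $e$ by $e^0$ and $e^1$. Let $\Gamma$ and $\Delta$ be coloured graphs. Form a bipartite graph with two kinds of vertices: the \emph{pairs} $(a,b)$ of a vertex of $\Gamma$ and a vertex of $\Delta$, and the \emph{nodes} $(e,f)$, where $e$ and $f$ are edges of $\Gamma$ and $\Delta$ of the same colour. The node $(e,f)$ is joined to the four pairs $(e^i,f^j)$. The degree of a pair $(a,b)$ is thus the number of colours present at both $a$ and $b$. The \emph{meeting graph} $D$ is the component of the pair of base vertices.

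Each closed path at the base of $D$ is a sequence of \emph{passages}
\begin{equation}
\label{eq:passage}
(e^i,f^j),\quad (e,f),\quad (e^{i'},f^{j'}).
\end{equation}
Sending each node to the midpoints of its two edges gives homomorphisms
\[
\alpha\colon\pi_1(D)\to\pi_1(\Gamma)\quad\text{and}\quad\beta\colon\pi_1(D)\to\pi_1(\Delta).
\]
So $\alpha$ turns the passage \eqref{eq:passage} into the step from $e^i$ to $e^{i'}$, which is empty if $i=i'$. A distinguished node $(e_*,f_*)$ gives a homomorphism $\chi\colon\pi_1(D)\to\mathbb{Z}/p\mathbb{Z}$, namely the sum of the numbers $j'-j$ over all passages through this node.

\begin{lemma}
\label{lem:meeting}
From $n$ one can compute coloured graphs $\Gamma,\Delta$ and a node $(e_*,f_*)$ such that:
\begin{itemize}
\item[(i)] if $n\in N_0$, then $\alpha(d)=1$, $\beta(d)=1$, and $\chi(d)\ne0$ for some $d\in\pi_1(D)$;
\item[(ii)] if $n\in N_1$, then there are homomorphisms $\mu_1,\mu_2$ of $\pi_1(\Gamma)$ and $\pi_1(\Delta)$ to a finite $p$-group such that $\ker(\mu_1\alpha)\cap\ker(\mu_2\beta)\subseteq\ker\chi$.
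\end{itemize}
\end{lemma}

\begin{proof}
Put $r_0:=w_n$. Let $\Lambda$ consist of triangles, one for each $x\in X$, that share a single vertex $v$. Then $\pi_1(\Lambda,v)=F(X)$. Give each edge of $\Lambda$ its own colour. For $i=0,\dots,m$, let $\Lambda_i$ be a cycle of length $3|r_i|$ with a vertex $v_i$, and let $\varphi_i\colon\Lambda_i\to\Lambda$ be the graph map that sends $v_i$ to $v$ and traces $r_i$. It is locally injective because $r_i$ is cyclically reduced. Let $\Lambda_*$ be a copy of $\Lambda$, let $v_*$ be its copy of $v$, and let $\varphi_*\colon\Lambda_*\to\Lambda$ be the isomorphism. Colour each $\Lambda_j$, $j\in\{*,0,\dots,m\}$, by means of $\varphi_j$. Take new colours $s,t_0,\dots,t_m$.

The graph $\Gamma$, with base $v$, is obtained from $\Lambda$ by adding
\begin{itemize}
\item a new vertex $o$, joined to $v$ by an edge of colour $s$;
\item a pendant edge at $o$ of each colour used in $\Lambda$;
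\item a pendant edge at $v$ of each of the colours $t_0,\dots,t_m$.
\end{itemize}
The graph $\Delta$, with base $v_*$, is the disjoint union of all the $\Lambda_j$ with two more edges for each $i=0,\dots,m$: an edge of colour $t_i$ joining $v_*$ to $v_i$, and a pendant edge of colour $s$ at $v_i$. We have
\[
\pi_1(\Gamma)=F(X),\qquad\pi_1(\Delta)=F(X)*F(\rho_0,\dots,\rho_m),
\]
where $\rho_i$ goes from $v_*$ to $v_i$, around $\Lambda_i$, and back. Let $f_*$ be an edge of $\Lambda_0$, with its ends named so that $\rho_0$ runs from $f_*^0$ to $f_*^1$. Let $e_*$ be the pendant edge at $o$ of the same colour.

Consider the subgraph $D_0$ of $D$ made of the following parts:
\begin{itemize}
\item[(a)] for each $j\in\{*,0,\dots,m\}$, the subdivided copy of $\Lambda_j$ on the pairs $(\varphi_j(b),b)$;
\item[(b)] for each $i\in\{0,\dots,m\}$, the subdivided copy of $\Lambda_i$ on the pairs $(o,b)$;
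\item[(c)] for each $i\in\{0,\dots,m\}$, the passage of colour $t_i$ from $(v,v_*)$ to $(v,v_i)$ and the passage of colour $s$ from $(v,v_i)$ to $(o,v_i)$.
\end{itemize}
Comparing colours shows that every node adjacent to a pair in $D_0$ lies in $D_0$. Each node of $D_0$ has two more neighbours, and we claim that they have degree $1$. For the nodes in (b) and (c), one coordinate of such a neighbour is the free end of a pendant edge. For a node $(e,f)$ in (a), the neighbour is a pair $(a,b)$ in which $a$ and $\varphi_j(b)$ are the two different ends of $e$. No other edge of $\Lambda$ contains both $a$ and $\varphi_j(b)$. The colours $s$ and $t_i$ occur at $a$ only if $a=v$, and at $b$ only if $\varphi_j(b)=v$. So $a$ and $b$ share just the colour of $e$, as claimed.

Hence $\pi_1(D)=\pi_1(D_0)$. This group is free on the loops $\bar x$, $x\in X$, in the copy of $\Lambda_*$, the loops $d_i$ around the copies of $\Lambda_i$ in (a), and the loops $c_i$ around the copies of $\Lambda_i$ in (b). Here we reach the cycles along the passages (c). On these generators,
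\[
\alpha(\bar x)=\beta(\bar x)=x,\qquad\alpha(d_i)=r_i,\qquad\alpha(c_i)=1,\qquad\beta(d_i)=\beta(c_i)=\rho_i.
\]
Moreover, $\chi(c_0)=1$, and $\chi$ vanishes on all other generators.

(i) Put $g_i:=d_ic_i^{-1}$, so that $\alpha(g_i)=r_i$ and $\beta(g_i)=1$. By Proposition~\ref{prop:words}(i), we can write $r_0=\prod_k u_kr_{i_k}^{\varepsilon_k}u_k^{-1}$ with $u_k\in F(X)$, $i_k\ge1$, and $\varepsilon_k=\pm1$. Let $\bar u_k$ be the word $u_k$ in the letters $\bar x$. The element
\[
d:=g_0^{-1}\prod_k\bar u_kg_{i_k}^{\varepsilon_k}\bar u_k^{-1}
\]
is killed by $\alpha$ and $\beta$, while $\chi(d)=1$.

(ii) Let $\mu_1$ be the homomorphism from Proposition~\ref{prop:words}(ii), and let $\zeta:=\mu_1(r_0)$. Let $\mu_2$ agree with $\mu_1$ on $X$, send $\rho_0$ to $\zeta$, and kill $\rho_1,\dots,\rho_m$. Then
\[
\mu_2\beta(d)=\mu_1\alpha(d)\,\zeta^{\chi(d)}\quad\text{for all }d\in\pi_1(D).
\]
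Indeed, both sides are homomorphisms because $\zeta$ is central of order $p$, and they agree on the generators. The claim follows.
\end{proof}

The maps $\alpha$ and $\beta$ have large kernels, whereas the inclusions of $H_1\cap H_2$ in $H_1$ and $H_2$ are injective. The following device lets us imitate the former by the latter.

Let $Q$ be a finite non-abelian simple group with an element $g$ of order $p$. A \emph{switch} is a folded $Y$-graph $\cC$ with two vertices $\sigma_0,\sigma_1$ and a homomorphism $\eta\colon F(Y)\to Q$ such that $\eta$ sends the label of every path from $\sigma_0$ to $\sigma_1$ to $g$. It follows that $\sigma_0\ne\sigma_1$ and that $\eta$ sends the label of every path from $\sigma_j$ to $\sigma_{j'}$ to $g^{j'-j}$.

A word in $F(Y)$ is a \emph{law} of a finite group $K$ if all homomorphisms $F(Y)\to K$ kill it. The laws of $K$ form a normal subgroup of $F(Y)$, and the quotient embeds in a finite direct power of $K$. The switch is \emph{invisible} to a pseudovariety of groups $\bK$ if for each $K\in\bK$ the label of some path from $\sigma_0$ to $\sigma_1$ is a law of $K$.

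\begin{lemma}
\label{lem:cayley}
There is a switch that is invisible to every pseudovariety of groups not containing $Q$.
\end{lemma}

\begin{proof}
Let $Y:=\{y_q\mid q\in Q\}$ and $\eta(y_q):=q$. Let $\cC$ be the Cayley graph of $Q$ with respect to these generators, with $\sigma_0:=1$ and $\sigma_1:=g$. Suppose that $K\in\bK$ and $Q\notin\bK$, and let $N$ be the group of laws of $K$. Since $F(Y)/N\in\bK$, the normal subgroup $\eta(N)$ of $Q$ is non-trivial. So $\eta(N)=Q$, and some law of $K$ is mapped to $g$.
\end{proof}

We now fix a switch $\cC$ and build a triple $\cT_n=(\cA,\cB,\theta)$ from the graphs of Lemma~\ref{lem:meeting}. For each edge $e$ of $\Gamma$ or $\Delta$, take a separate copy $Y_e$ of the alphabet $Y$ and a copy $\cC_e$ of $\cC$ labelled by $Y_e$. The graph $\cA$ consists of the vertices of $\Gamma$, the graphs $\cC_e$ for the edges $e$ of $\Gamma$, and the following further edges.
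\begin{itemize}
\item \emph{Colour edges.} For each edge $e$ of $\Gamma$ and $i=0,1$, there is an edge from $e^i$ to the vertex $\sigma_i$ of $\cC_e$. Its label is the colour of $e$.
\item \emph{Idle loops.} For each node $(e,f)$ and each letter of $Y_f$, there is a loop with this label at every vertex of $\cC_e$.
\item \emph{Return edges.} For each edge introduced so far that is not a loop, there is an edge in the opposite direction. Its label is a new letter used nowhere else, in $\cA$ or in $\cB$.
\end{itemize}
The graph $\cB$ is built in the same way, with the roles of $\Gamma$ and $\Delta$ exchanged. The base vertices are those of $\Gamma$ and $\Delta$, and $\Sigma$ is the set of all labels used. Both graphs are folded and strongly connected.

To define $\theta\colon H_1\to Q$, consider the idle loops in $\cC_{e_*}$ with labels in $Y_{f_*}$. Give such a loop the weight $\eta(y)$ if its label is the copy of $y\in Y$. Give all other edges of $\cA$ the weight $1$.

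\begin{proposition}
\label{prop:triple}
The triple $\cT_n$ is computable from $n$ and has the following properties.
\begin{itemize}
\item[(i)] If $n\in N_0$, then $\cT_n$ is not controlled by any pseudovariety of groups to which $\cC$ is invisible.
\item[(ii)] If $n\in N_1$, then $\cT_n$ is controlled by $\bG_p$.
\end{itemize}
\end{proposition}

\begin{proof}
We first describe the component of the base vertex in the product of $\cA$ and $\cB$. Return edges contribute nothing to it. Its vertices are the pairs of $D$ and the vertices of the \emph{blocks} $\cC_e\times\cC_f$, one for each node $(e,f)$ of $D$. Within a block, the letters of $Y_e$ move the first coordinate only, and the letters of $Y_f$ move the second coordinate only. The only other edges are the colour edges from $(e^i,f^j)$ to the vertex $(\sigma_i,\sigma_j)$ of this block. Collapsing each block to its node therefore gives a homomorphism
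\[
H_1\cap H_2\to\pi_1(D),\qquad c\mapsto\bar c .
\]
Similarly, collapsing each $\cC_e$ to the midpoint of $e$ gives homomorphisms $H_1\to\pi_1(\Gamma)$ and $H_2\to\pi_1(\Delta)$. On $H_1\cap H_2$ they agree with $c\mapsto\alpha(\bar c)$ and $c\mapsto\beta(\bar c)$.

A path in the product picks up non-trivial $\theta$-weights only inside the block of $(e_*,f_*)$. Suppose that it enters this block at $(\sigma_i,\sigma_j)$ and leaves it at $(\sigma_{i'},\sigma_{j'})$. Its second coordinate then traces a path in $\cC$ from $\sigma_j$ to $\sigma_{j'}$, so the visit has weight $g^{j'-j}$. Thus
\begin{equation}
\label{eq:theta}
\theta(c)=g^{\chi(\bar c)}\quad\text{for all }c\in H_1\cap H_2 .
\end{equation}
Composing the two collapsing homomorphisms with $\mu_1$ and $\mu_2$ from Lemma~\ref{lem:meeting}(ii) now proves (ii).

For (i), let $\cC$ be invisible to $\bK$, and take any homomorphisms $\lambda_i\colon H_i\to K_i\in\bK$. Represent them by weights on $\cA$ and $\cB$. Choose a law $\nu$ of $K_1\times K_2$ that labels a path from $\sigma_0$ to $\sigma_1$, and let $\nu_e$ be its copy over $Y_e$. Take $d$ from Lemma~\ref{lem:meeting}(i) and write it as a sequence of passages. Replace each passage \eqref{eq:passage}, of colour $z$ say, by the word
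\begin{equation}
\label{eq:lift}
z\,\nu_e^{\,i'-i}\,\nu_f^{\,j'-j}\,z^{-1}.
\end{equation}
This word labels a path in the product from $(e^i,f^j)$ to $(e^{i'},f^{j'})$. Hence we obtain an element $c\in H_1\cap H_2$ with $\bar c=d$. By \eqref{eq:theta}, $\theta(c)\ne1$.

Let $\omega_e\in K_1$ be the weight of the path in $\cA$ from $e^0$ to $e^1$ labelled $z\nu_ez^{-1}$. In $\cA$, the factor $\nu_f^{\,j'-j}$ of \eqref{eq:lift} is read on loops at a single vertex. Its weight is $1$, because $\nu$ is a law of $K_1$. So the path in $\cA$ that starts at $e^i$ and is labelled by \eqref{eq:lift} has weight $\omega_e^{\,i'-i}$. It follows that $\lambda_1(c)$ is the value at $\alpha(d)$ of the homomorphism $\pi_1(\Gamma)\to K_1$ defined by the weights $\omega_e$. As $\alpha(d)=1$, we get $\lambda_1(c)=1$. In the same way, $\beta(d)=1$ gives $\lambda_2(c)=1$. Thus \eqref{eq:control} fails.
\end{proof}

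\section{Proofs of Theorems~\ref{thm:sol} and~\ref{thm:main}}
\label{sec:proofs}

Let $(\cA,\cB,\theta)$ be a triple with $\theta\colon H_1\to Q$. Write $\ell(\pi)$ for the label of a path $\pi$. Let $\Omega_1$ and $\Omega_2$ be the semigroups of non-empty directed closed paths at the base vertices of $\cA$ and $\cB$. Enlarge $\Sigma$ to an alphabet $\Sigma'$ by taking the edges of $\cA$ and $\cB$ as new letters, which we call \emph{markers}. A \emph{code} of a directed path $\varepsilon_1\cdots\varepsilon_k$ is any word
\[
\varepsilon_1^{n_1}\ell(\varepsilon_1)\cdots\varepsilon_k^{n_k}\ell(\varepsilon_k),\qquad n_1,\dots,n_k\ge1 .
\]
Let $W$ consist of all words formed by a code of some $\pi_1\in\Omega_1$ followed by a code of some $\pi_2\in\Omega_2$. A word $w\in W$ determines both paths, so we may put $h_i(w):=\ell(\pi_i)\in H_i$. Erasing the markers from $w$ leaves $h_1(w)h_2(w)$. The language
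\[
L:=\{w\in W\mid\theta(h_1(w))=1\}
\]
is regular, and its syntactic semigroup $S$ can be computed from the triple.

Recall that $S$ divides $T\times G$ if and only if there are homomorphisms $\tau$ and $\gamma$ of $(\Sigma')^+$ to $T$ and $G$ that together \emph{recognize} $L$. This means that whether $w\in L$ depends only on the pair $(\tau(w),\gamma(w))$.

\begin{lemma}
\label{lem:necessary}
If $S\in\bV\vee\bG$ for a pseudovariety $\bV$, then $\bV\cap\bG$ controls the triple.
\end{lemma}

\begin{proof}
Let $\tau$ and $\gamma$ recognize $L$, with $T\in\bV$ and $G\in\bG$. We also write $\gamma$ for the homomorphism $F(\Sigma)\to G$ that takes the same values on $\Sigma$. Let $\kappa(\pi)$ be the code of $\pi$ in which all exponents equal $|G|$. Then $\kappa$ is a homomorphism on each $\Omega_i$, and $\gamma\kappa(\pi)=\gamma\ell(\pi)$. Define homomorphisms
\begin{align*}
\xi_1&\colon\Omega_1\to T\times G\times Q,&\xi_1(\pi)&:=(\tau\kappa(\pi),\gamma\ell(\pi),\theta\ell(\pi)),\\
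\xi_2&\colon\Omega_2\to T\times G,&\xi_2(\pi)&:=(\tau\kappa(\pi),\gamma\ell(\pi)).
\end{align*}
Choose an idempotent $e_i$ in the least ideal of the finite semigroup $\xi_i(\Omega_i)$. Then $M_i:=e_i\xi_i(\Omega_i)e_i$ is a group contained in $\xi_i(\Omega_i)$.

The coordinates of $e_1$ in $G$ and $Q$ are trivial, so $M_1$ and $\xi_1(\Omega_1)$ have the same projection to $G\times Q$. This projection is a subgroup, and it equals $(\gamma,\theta)(H_1)$ because $\ell(\Omega_1)$ generates $H_1$. Since $H_1$ is free, the map $(\gamma,\theta)$ lifts to a homomorphism $\psi_1\colon H_1\to M_1$. Likewise, $\gamma$ lifts to a homomorphism $\psi_2\colon H_2\to M_2$. Let $\lambda_i$ be the first coordinate of $\psi_i$. It maps $H_i$ to a subgroup of $T$, and hence to a group in $\bV\cap\bG$.

Take $c\in\ker\lambda_1\cap\ker\lambda_2$. Choose paths $\pi_i,\pi_i'\in\Omega_i$ with
\[
\xi_1(\pi_1)=e_1,\qquad\xi_2(\pi_2)=e_2,\qquad\xi_1(\pi_1')=\psi_1(c),\qquad\xi_2(\pi_2')=\psi_2(c^{-1}).
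\]
Put $w:=\kappa(\pi_1)\kappa(\pi_2)$ and $w':=\kappa(\pi_1')\kappa(\pi_2')$. The choice of $c$ gives $\tau\kappa(\pi_i)=\tau\kappa(\pi_i')$ for $i=1,2$, whence $\tau(w)=\tau(w')$. Also $\gamma(w)=1=\gamma(c)\gamma(c^{-1})=\gamma(w')$. As $w\in L$, we conclude that $w'\in L$. Therefore $\theta(c)=\theta\ell(\pi_1')=1$.
\end{proof}

\begin{lemma}
\label{lem:sufficient}
Let $\lambda_1,\lambda_2$ be homomorphisms of $H_1,H_2$ to finite groups that satisfy \eqref{eq:control}. Let $\tau$ be a homomorphism of $(\Sigma')^+$ to a finite semigroup $T$. Suppose that $\tau(w)$ determines whether $w\in W$ and, if so, determines $\lambda_1(h_1(w))$ and $\lambda_2(h_2(w))$. Then $S$ divides $T\times G$ for some finite group $G$.
\end{lemma}

\begin{proof}
The groups $U_i:=\ker\lambda_i$ and $U:=U_1\cap\ker\theta$ are finitely generated, and $U$ has finite index in $U_1$. No element $a\in U_1\setminus U$ lies in $U_2U$. Indeed, if $a=u_2u$ with $u_2\in U_2$ and $u\in U$, then $u_2\in U_1\cap U_2\subseteq U$ by \eqref{eq:control}, and so $a\in U$. Apply Theorem~\ref{thm:rz} to one representative of each coset $aU\ne U$ in $U_1$, and take the direct product of the resulting groups. We obtain a homomorphism $\gamma$ of $F(\Sigma)$ to a finite group $G$ with
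\begin{equation}
\label{eq:separate}
\gamma(U_1\setminus U)\cap\gamma(U_2)=\varnothing .
\end{equation}
Define $\gamma$ on $(\Sigma')^+$ by sending every marker to $1$.

Suppose that $w\in L$, $\tau(w')=\tau(w)$, and $\gamma(w')=\gamma(w)$. Then $w'\in W$. Put $h_i:=h_i(w)$ and $h_i':=h_i(w')$. The assumption on $\tau$ gives $h_1^{-1}h_1'\in U_1$ and $h_2(h_2')^{-1}\in U_2$. These two elements have the same image under $\gamma$, since $\gamma(h_1h_2)=\gamma(h_1'h_2')$. By \eqref{eq:separate}, $h_1^{-1}h_1'\in U$. Hence $\theta(h_1')=\theta(h_1)=1$, that is, $w'\in L$. So $\tau$ and $\gamma$ recognize $L$.
\end{proof}

\begin{lemma}
\label{lem:local}
If $\bG_p$ controls the triple, then $S$ divides $T_0\times T_1\times G$, where $T_0$ is locally testable, $T_1$ is a finite completely simple semigroup whose subgroups are $p$-groups, and $G$ is a finite group.
\end{lemma}

\begin{proof}
A word belongs to $W$ if and only if it satisfies the following conditions.
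\begin{itemize}
\item It begins with an edge of $\cA$ that leaves the base vertex.
\item It ends with $\varepsilon\ell(\varepsilon)$ for an edge $\varepsilon$ of $\cB$ that enters the base vertex.
\item Each marker in it is followed by itself or by its label.
\item Each letter of $\Sigma$ in it, except the last, is the middle of a factor $\varepsilon\ell(\varepsilon)\varepsilon'$. Here either $\varepsilon\varepsilon'$ is a directed path in one of the graphs, or $\varepsilon$ enters the base vertex of $\cA$ and $\varepsilon'$ leaves the base vertex of $\cB$.
\end{itemize}
These conditions depend only on the prefix and the suffix of length $2$ and on the set of factors of length $3$. Hence $W$ is a locally testable language, and its syntactic semigroup $T_0$ is locally testable.

Let $\lambda_i\colon H_i\to P_i\in\bG_p$ satisfy \eqref{eq:control}. Represent these maps by weights, which we regard as elements of $P:=P_1\times P_2$. Let $T_1:=\Sigma'\times P\times\Sigma'$ be the Rees matrix semigroup with the following sandwich matrix. Its entry at $(\varepsilon,\ell(\varepsilon))$ is the weight of $\varepsilon$, for each marker $\varepsilon$, and all its other entries are $1$. Send each letter $x\in\Sigma'$ to $(x,1,x)$. The image of a word $w\in W$ then has the middle coordinate $(\lambda_1(h_1(w)),\lambda_2(h_2(w)))$. So Lemma~\ref{lem:sufficient} applies with $T:=T_0\times T_1$.
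\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Some finite group lies outside $\bV$, and it embeds in all sufficiently large alternating groups. So we can choose an alternating group $Q\notin\bV$ that is non-abelian simple and has an element of order $p$. Take the switch of Lemma~\ref{lem:cayley}, which is invisible to $\bV\cap\bG$. Let $S_n$ be the semigroup $S$ associated with the triple $\cT_n$. It is computable from $n$.

If $n\in N_0$, then $S_n\notin\bV\vee\bG$ by Proposition~\ref{prop:triple}(i) and Lemma~\ref{lem:necessary}. If $n\in N_1$, then $S_n\in\bV\vee\bG$ by Proposition~\ref{prop:triple}(ii) and Lemma~\ref{lem:local}. An algorithm for membership in $\bV\vee\bG$ would thus separate $N_0$ from $N_1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Locally testable semigroups have trivial subgroups, and finite $p$-groups are solvable. So $\bV:=\overline{\Gsol}$ satisfies the assumptions of Theorem~\ref{thm:main} for any $p$.
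\end{proof}

We record two consequences. The first concerns the finite basis problem. An \emph{$\omega$-identity} is an identity in multiplication and the unary operation $x\mapsto x^{\omega-1}$ on finite semigroups.

\begin{corollary}
\label{cor:basis}
If $\bV$ is decidable and satisfies the assumptions of Theorem~\ref{thm:main}, then $\bV\vee\bG$ cannot be defined by a finite, or even recursively enumerable, set of $\omega$-identities.
\end{corollary}

\begin{proof}
The members of $\bV\vee\bG$ can be enumerated by listing the divisors of all products $T\times G$. Such a set of identities would let us enumerate the non-members too.
\end{proof}

\begin{corollary}
\label{cor:languages}
It is undecidable whether a regular language is a Boolean combination of languages recognized by finite groups and languages definable in first-order logic with order and modular counting quantifiers.
\end{corollary}

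\begin{proof}
The languages of the second kind are exactly those recognized by finite semigroups with solvable subgroups \cite{STT}. So a language is a Boolean combination of the stated form if and only if its syntactic semigroup lies in $\overline{\Gsol}\vee\bG$. Apply this to the languages $L$ in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bg}}
\label{sec:bg}

The markers of Sect.~\ref{sec:proofs} let a locally testable semigroup follow a path in $\cA$ or $\cB$. To stay among block-groups, we follow paths by partial bijections instead. This requires a switch that creates no subgroups.

Call a folded graph \emph{aperiodic} if, whenever a power $u^k$ with $k\ge1$ labels a closed path at some vertex, the word $u$ also labels a closed path at this vertex. The \emph{pair graph} of a folded graph is its product with itself, restricted to ordered pairs of distinct vertices. Let $Q$ be a finite non-abelian simple group with an element $g$ of order $p$.

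\begin{lemma}
\label{lem:nilswitch}
There is a switch that is invisible to the pseudovariety of finite nilpotent groups and whose pair graph is a forest.
\end{lemma}

\begin{proof}
Let $Y$ consist of letters $a_q,b_q,c_q$ and $t_{q,r}$, where $q,r\in Q$. Let $\eta$ send $a_q,b_q,c_q$ to $q$ and $t_{q,r}$ to $1$. The graph $\cC$ has a base vertex $\sigma_0$, which carries loops labelled $a_1$ and $b_1$. For each $(q,r)\in Q\times Q$ it has three more vertices $x=x_{q,r}$, $y=y_{q,r}$, $z=z_{q,r}$ and the edges
\[
\sigma_0\xrightarrow{t_{q,r}}x,\qquad x\xrightarrow{a_q}y,\qquad y\xrightarrow{b_r}z,\qquad x\xrightarrow{c_{qr}}z,\qquad y\xrightarrow{t_{q,r}}y .
\]
It is folded. Assign the elements $1,1,q,qr$ of $Q$ to the vertices $\sigma_0,x_{q,r},y_{q,r},z_{q,r}$. Along each edge, the assigned element is multiplied on the right by the $\eta$-image of the label. So we get a switch by putting $\sigma_1:=y_{g,1}$.

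In the abelian group $F(Y)/H(\cC)[F(Y),F(Y)]$ we have $t_{q,r}=a_1=b_1=1$ and $a_qb_r=c_{qr}$. Hence $a_q=b_q=c_q$, and $q\mapsto a_q$ is a homomorphism from $Q$ onto this group. Since $Q$ is perfect, the group is trivial. Therefore $H(\cC)$ maps onto every nilpotent quotient of $F(Y)$, in particular onto the quotient by the laws of any finite nilpotent group $K$. The labels of paths from $\sigma_0$ to $\sigma_1$ form a coset of $H(\cC)$, so one of them is a law of $K$.

Any two of $q$, $r$, $qr$ determine the third. Inspecting the edges, we see that two distinct vertices share at most one incoming or outgoing label in total, unless they are $\sigma_0$ and some $y_{q,r}$. Thus, up to the order of coordinates, only the vertices $(\sigma_0,y_{q,r})$ of the pair graph can have degree greater than $1$. The neighbours of such a vertex are among $(x_{q,r},y_{q,r})$, $(\sigma_0,x_{q,r})$, and $(\sigma_0,z_{q,r})$, which have degree at most $1$. So the pair graph has no cycles.
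\end{proof}

\begin{lemma}
\label{lem:aperiodic}
If the pair graph of the switch is a forest, then the graphs $\cA$ and $\cB$ of the triple $\cT_n$ are aperiodic.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\cA$. Let $\cA'$ be $\cA$ without its idle loops. We claim that the pair graph of $\cA'$ is a forest. Return edges do not contribute to it. Its edges with labels in the alphabets $Y_e$ form disjoint copies of the pair graph of $\cC$. So it is enough to show that each of its colour edges is a bridge.

Consider such an edge, and let $(c,c')$ be its terminal vertex. If $c$ and $c'$ lie in different copies of $\cC$, then $(c,c')$ has degree $1$. Otherwise $\{c,c'\}=\{\sigma_0,\sigma_1\}$ in a single copy. In the pair graph of $\cC$, the vertices $(\sigma_0,\sigma_1)$ and $(\sigma_1,\sigma_0)$ lie in different components. Indeed, if a word $u$ led from one to the other, then $u\ne1$, and $u^2$ would label a closed path in a forest. Hence our edge is the only colour edge attached to the tree that contains $(c,c')$. The claim follows.

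Suppose that $u^k$ labels a closed path at a vertex $a$ of $\cA$, while $u$ leads from $a$ to $a'\ne a$. The labels of idle loops occur in $\cA$ on idle loops only. Deleting these letters from $u$ gives a word $u'$ that leads from $a$ to $a'$ in $\cA'$, and $(u')^k$ labels a closed path at $(a,a')$ in the pair graph of $\cA'$. By the claim, $(u')^k=1$ in $F(\Sigma)$, so $u'=1$. As $\cA'$ is folded, this gives $a'=a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bg}]
Build $\cT_n$ from the switch of Lemma~\ref{lem:nilswitch}. We modify the language of Sect.~\ref{sec:proofs}. This time let $\Sigma':=\Sigma\cup\{\#\}$, where $\#$ is the only marker, and put
\[
W:=\{\ell(\pi_1)\,\#^k\,\ell(\pi_2)\mid\pi_1\in\Omega_1,\ \pi_2\in\Omega_2,\ k\ge1\}.
\]
Define $h_i(w):=\ell(\pi_i)$ and $L:=\{w\in W\mid\theta(h_1(w))=1\}$ as before. Let $S_n$ be the syntactic semigroup of $L$. Lemma~\ref{lem:sufficient} holds for this language with the same proof. So does Lemma~\ref{lem:necessary}: in its proof we take $\kappa:=\ell$ and insert $\#^{|G|}$ between the two halves of $w$ and of $w'$. By Proposition~\ref{prop:triple}(i), we therefore have $S_n\notin\bV\vee\bG$ for $n\in N_0$.

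Now take any homomorphisms $\lambda_1,\lambda_2$ of $H_1,H_2$ to a finite group $P$, given by weights. Let $V$ be the disjoint union of the vertex sets of $\cA$ and $\cB$. A letter $x\in\Sigma$ acts on $V\times P$ as a partial bijection: it sends $(a,s)$ to $(a',s\omega)$ if $a\to a'$ is an edge with label $x$ and weight $\omega$. Let $M$ be the semigroup generated by these partial bijections. Declare two words of $(\Sigma')^+$ equivalent in each of the following cases:
\begin{itemize}
\item both lie in $\Sigma^+$ and have the same image in $M$;
\item they are $u\#^kv$ and $u'\#^{k'}v'$ with $k,k'\ge1$ and $u,u',v,v'\in\Sigma^*$, where $u$ and $u'$ are either both empty or both non-empty with the same image in $M$, and the same is true of $v$ and $v'$;
\item each of them contains at least two maximal blocks of the letter $\#$.
\end{itemize}
This is a congruence. Let $T$ be the finite quotient and $\tau$ the quotient map. The element $\tau(w)$ determines whether $w\in W$ and, if so, determines $\lambda_1(h_1(w))$ and $\lambda_2(h_2(w))$.

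The words of the third kind form the zero of $T$. Every element of $T$ outside $M\cup\{\tau(\#)\}$ has square zero. The idempotent $\tau(\#)$ is alone in its $\mathcal{J}$-class, $M$ is a union of $\mathcal{J}$-classes, and the idempotents of $M$ commute. It follows that $T$ is a block-group and that its non-trivial subgroups lie in $M$. Taking $\lambda_1:=\theta$ and $\lambda_2$ trivial, we get a block-group that recognizes $L$. So every $S_n$ is a block-group.

Finally, let $n\in N_1$. By Proposition~\ref{prop:triple}(ii), we can choose $\lambda_1,\lambda_2$ that satisfy \eqref{eq:control}, with $P$ a $p$-group. An element of a subgroup of $M$ permutes its domain. By Lemma~\ref{lem:aperiodic}, it fixes the first coordinate of each point of this domain. It thus acts on each set $\{a\}\times P$ in its domain as multiplication by an element of $P$, and so its order is a power of $p$. Hence all subgroups of $T$ are $p$-groups, and $T\in\bV$. By Lemma~\ref{lem:sufficient}, $S_n\in\bV\vee\bG$.

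An algorithm that tests block-groups for membership in $\bV\vee\bG$ would therefore separate $N_0$ from $N_1$.
\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor:basis} applies equally to any decidable $\bV$ that satisfies the assumptions of Theorem~\ref{thm:bg}. An example is the pseudovariety of finite block-groups with nilpotent subgroups.
\end{remark}

\begin{remark}
Theorem~\ref{thm:bg} does not cover the class considered in \cite{GV}, that of all finite block-groups with solvable subgroups. The invisibility of the switch in Lemma~\ref{lem:nilswitch} comes from the fact that a subgroup of a nilpotent group is the whole group once it covers the abelianization. This fails for solvable groups.
\end{remark}

\begin{remark}
Our reduction needs finite $p$-groups of unbounded nilpotency class, as they are used in Proposition~\ref{prop:words}. It says nothing about $\overline{\bK}\vee\bG$ when $\bK$ consists of abelian groups. In particular, the much discussed join of $\bG$ with the pseudovariety of aperiodic semigroups (see \cite{Al,RS}) lies outside the scope of this paper.
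\end{remark}

\end{document}
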